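\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathbf{E}}
\newcommand{\fl}{\mathbf{i}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\wmp}{\hat{\ell}_{\rm wmp}}
\DeclareMathOperator{\sgn}{sign}

\begin{document}
\title{A Short Proof of the Energy Bound and the Local Threshold\\ for Stochastic Block Models with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
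\maketitle

\begin{abstract}
We give a short proof of the theorem of Cai, Liang and Rakhlin on weighted message passing in stochastic block models with side information. The energy bound on the misclassification error follows from one telescoping identity and the Azuma--Hoeffding inequality. The lower bound for local algorithms follows from one submultiplicative inequality for a $\chi^2$ discrepancy. The same proof serves any number of communities.

The theorem needs correction as printed. Both halves can fail when expected degrees differ, and the lower bound can fail when the side information is accurate. We give counterexamples, and we prove the theorem for equal expected degrees and arbitrary community sizes, on a range of noise levels that contains the ranges in the original lower-bound arguments.
\end{abstract}

\section{Introduction}

In a sparse stochastic block model (SBM), the neighborhood of a node looks like a tree along which community labels are passed with noise. Cai, Liang and Rakhlin \cite{CLR} used this picture to study classification when weak guesses of the labels are available. They proposed a linear algorithm, weighted message passing (WMP), whose weights come from an electrical flow. Their main theorem (Theorem~1 of \cite{CLR} for two communities, Theorem~4 for more) has two halves. Above the Kesten--Stigum threshold, the error of WMP is exponentially small in the reciprocal of the energy of the flow. Below it, distant guesses are useless. This paper looks for direct answers to two questions.

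\medskip
\noindent\textit{Upper Bound}~~ Why does the energy of a flow appear in the exponent of an error probability?

\medskip
\noindent\textit{Lower Bound}~~ Is there a measure of information that obeys a single scalar recursion on the tree, whatever the degrees of its nodes and the number of communities?

\subsection{Problem Formulation}

A set of $n$ nodes is split uniformly at random into $k\ge2$ communities of sizes $N=(n_1,\dots,n_k)$. Write $\ell(v)\in[k]$ for the label of $v$. Given the labels, each pair $u,v$ is joined independently with probability $Q_{\ell(u)\ell(v)}$, where $Q$ is symmetric. Independently at each node, the side information $\tilde\ell(v)$ equals $\ell(v)$ with probability $\delta\in(0,1)$. Otherwise it is uniform on $[k]$ (\emph{noisy} labels) or is a blank $*$ (\emph{partial} labels). Put
\[
M=Q\,{\rm diag}(N),\qquad d_i=\sum_jM_{ij}>0,\qquad K_{ij}=M_{ij}/d_i .
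\]
The stochastic matrix $K$ is reversible with respect to the distribution $\pi_i\propto n_id_i$, so its spectrum is real. Let $\theta$ be its second eigenvalue in order of absolute value, let $\lambda$ be the largest eigenvalue of $M$, and set
\[
\SNR=\lambda\theta^2 .
\]
We say that the model has \emph{equal degrees} if $d_1=\dots=d_k$. The common value is then $\lambda$.

Throughout, $k$ and $\delta$ are fixed and $n\max_{i,j}Q_{ij}\le n^{o(1)}$. The parameters may vary with $n$, provided that $\lambda$, $\theta$ and $\SNR$ have limits, possibly infinite. In asymptotic statements these symbols denote the limits.

A \emph{$t$-local estimator} $\sigma_t$ of the label of a node $o$ is a possibly randomized function of the ball of radius $t$ around $o$ and of the side information at distance exactly $t$, taken up to rooted isomorphism. For disjoint $S,S'\subset[k]$, its error is
\[
\Err_{S,S'}(\sigma_t)=\max\Big\{\max_{l\in S}\PP(\sigma_t\in S'\mid\ell(o)=l),\ \max_{l\in S'}\PP(\sigma_t\in S\mid\ell(o)=l)\Big\}.
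\]
For $k=2$ the labels are $\pm$, and $\Err=\Err_{+,-}$. We write $\Err(\sigma_t\mid T_t)$ when the probabilities are also conditioned on the ball being a given tree $T_t$.

\subsection{Prior Work}

Linear estimators built from a second eigenvector go back to Kesten and Stigum \cite{KS}; see also \cite{MP}. Evans, Kenyon, Peres and Schulman \cite{EKPS} weighted the leaves by a flow and related the variance to its energy. Peres and Roch \cite{PR} proved sub-Gaussian bounds on regular trees by induction on moment generating functions, and Shriver \cite{Shr} studied concentration for broadcast models more generally. The exponential error bound is due to \cite{CLR16} for the balanced SBM and to \cite{CLR} in terms of energy. The latter proof derives coupled recursions for means and variance proxies, and then solves them, separately for $k=2$ and for general $k$.

The closest work to our lower bound is that of Janson and Mossel \cite{JM}. They introduced a weighted $\chi^2$ discrepancy and showed that it contracts under the channel. They then showed that it is nearly additive over a bounded number of factors, provided that each factor has small discrepancy. Our discrepancy is a variant of theirs, and both the contraction step and the product identity for $\sum P_iP_l/P_j$ are taken from their paper. The lower bounds of \cite{CLR} use two further $\chi^2$ recursions, each followed by an induction over cutsets.

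The obstructions that we meet are known in other settings. Unequal degrees carry information about labels \cite{MX}, and the asymmetric SBM has been studied under equal degrees in \cite{CLM}. Accurate labels can allow reconstruction below the Kesten--Stigum threshold \cite{Mos,KMS,CLM}. Our example of this uses the idea of finding the same label in two branches, which appears in \cite{Mos,KMS} and recently in \cite{Lee}.

\subsection{Our Contributions}

\noindent\textit{Misclassification Error}~~ The error of the WMP statistic is a sum of martingale differences, one for each edge and one for each observed leaf. The squared ranges of the edge terms add up to the energy. This is the usual Doob decomposition, and it removes the need for any recursion.

\medskip
\noindent\textit{Transition Boundary}~~ We normalize the discrepancy $D$ so that $1+D$ is submultiplicative, with no smallness condition and no bound on the number of factors. Averaging over a Poisson number of children gives $z_{t+1}\le e^{\SNR\,z_t}-1$, which proves the lower bound. Cutsets, branching numbers and multiple-testing lemmas are not needed. We therefore bypass, and do not reprove, the auxiliary statements of \cite{CLR} about branching numbers of arbitrary trees.

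\medskip
\noindent\textit{Scope of the Theorem}~~ We do not prove the printed statement word for word, because it is false. It needs three changes, each justified by an example.
\begin{enumerate}
\item We assume equal degrees. Without this, both halves can fail, even for $k=2$ and symmetric $K$ (Proposition~\ref{prop:degrees}). The argument of \cite{CLR} treats the labels as a broadcast process given the tree, which is what equal degrees guarantee. If that broadcast process is taken as the model, our proof needs no degree assumption (Remark~\ref{rem:model}).
\item The lower bound requires a restriction on $\delta$ (Proposition~\ref{prop:delta}). Restrictions appear in Theorems~3 and~6 of \cite{CLR}, but are omitted from its main theorem. Ours is weaker than both (Remark~\ref{rem:range}).
\item For two communities of unequal size, the cut-off must be the midpoint used in Lemma~1 of \cite{CLR}, and the cap of $1/2$ on the error requires a coin toss on unfavorable trees (Remark~\ref{rem:cutoff}).
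\end{enumerate}
In other respects we prove more. The matrix $K$ need not be symmetric, and the lower bound $1/(2k)$ becomes the exact value $1/k$.

All references to \cite{CLR} are to the arXiv version of September 2017. We read two formulas there as misprints. The factor $1/4$ in $\bar\theta$ in its Theorem~1 should be $1/2$, as in its Section~3.2. The ratio called $R^2$ in its Theorem~4 should be $R$, as in its Theorem~5.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:two} states the algorithm and the theorem for two communities. Section~\ref{sec:general} states the general theorem, the two lemmas behind it, and the counterexamples. The main proof is in Section~\ref{sec:proofs}. Section~\ref{sec:additional} proves the standard background facts and verifies the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tree, Flow and Energy}

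Let $T$ be a locally finite tree with root $o$, and let $T_t$ be its truncation at depth $t$. A node $v$ has depth $|v|$, parent $\Pa(v)$ and set of children $\C(v)$.

\begin{definition}[Flow and Energy]
A \emph{unit flow} on $T_t$ is a function $\fl$ with $\fl(o)=1$ and $\fl(v)=\sum_{u\in\C(v)}\fl(u)$ whenever $|v|<t$. For $\theta\neq0$, the \emph{minimum energy} is
\[
\En_t=\min_{\fl}\sum_{1\le|v|\le t}\fl(v)^2\theta^{-2|v|},
\]
and $\fl^*$ denotes the minimizer. We put $\En_t=\infty$ if no node has depth $t$.
\end{definition}

A unit flow on $T_t$ restricts to one on $T_{t-1}$. Hence $\En_t$ increases to a limit $\En^*\in[0,\infty]$, and, when $\En_t<\infty$,
\begin{equation}\label{eq:last}
\sum_{|u|=t}\fl^*(u)^2\theta^{-2t}\le\En_t-\En_{t-1}.
\end{equation}
We leave the root out of the energy. This only strengthens the error bounds, and it agrees with the value for regular trees in \cite{CLR}. The series and parallel laws \cite[Chapter~2]{LP} give
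\begin{equation}\label{eq:parallel}
\frac1{\En_t}=\theta^2\sum_{v\in\C(o)}\frac1{1+\En_{t-1}(v)},\qquad\En_0=0,
\end{equation}
where $\En_{t-1}(v)$ refers to the subtree rooted at $v$. At each node, $\fl^*$ divides in proportion to the terms of the corresponding sum.

\subsection{Broadcasting Trees and SBM}

Labels are \emph{broadcast} on a given tree if, moving away from the root, each child of a node labeled $i$ independently receives label $j$ with probability $K_{ij}$.

\begin{proposition}[Coupling]\label{prop:coupling}
Fix $t$ and condition on $\ell(o)$. The labeled ball of radius $t$ is within total variation distance $o(1)$ of the first $t$ generations of the branching process in which a node labeled $i$ has independent ${\sf Poisson}(M_{ij})$ numbers of children labeled $j$. Under equal degrees, this process is a ${\sf Poisson}(\lambda)$ Galton--Watson tree, independent of $\ell(o)$, on which the labels are broadcast.
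\end{proposition}

\begin{proposition}[Energy of the Local Tree]\label{prop:energy}
Let $T$ be a ${\sf Poisson}(\lambda)$ Galton--Watson tree, and suppose that $\SNR>1$.
\begin{enumerate}
\item[(i)] For finite $\lambda$, we have $\En^*<\infty$ almost surely on survival. For fixed $\theta$, we have $\En^*\to0$ in probability as $\lambda\to\infty$.
\item[(ii)] If $\lambda\to\infty$ and $\lambda\theta^2\to\SNR$, then $\En_t\to\sum_{r=1}^t\SNR^{-r}$ in probability for each $t$.
\end{enumerate}
\end{proposition}

In the theorems below, $\En^*$ is the random energy of this tree when $\lambda<\infty$. When $\lambda=\infty$, it is the constant $1/(\SNR-1)$.

\subsection{Notation}

We write $\chi^2(P\|P')=\sum_y(P(y)-P'(y))^2/P'(y)$, with $0/0=0$, and recall that $d_{\rm TV}^2\le\chi^2$. The vectors $e_i$ are the standard basis. We use the Azuma--Hoeffding inequality in the following form \cite{Hoe,McD}. If $\xi_1,\dots,\xi_m$ are martingale differences and, given the past, $\xi_j$ lies in an interval of deterministic length $c_j$, then
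\begin{equation}\label{eq:azuma}
\PP\Big(\sum_j\xi_j\ge x\Big)\le\exp\Big(-2x^2\Big/\sum_jc_j^2\Big)\qquad(x>0).
\end{equation}

\section{Two Communities}\label{sec:two}

\subsection{Main Algorithmic and Theoretical Results}

We state the algorithm once, for all $k$. Choose a nonconstant vector $w$ with $Kw=\theta w$. Let $\bar w$ be the average of its $k$ entries, and put $w_*=\bar w$. In both models of side information, the variable
\[
Y_u=\delta^{-1}\big(w_{\tilde\ell(u)}-(1-\delta)\bar w\big)
\]
has conditional mean $w_{\ell(u)}$ given the labels.

\begin{algorithm}[Weighted Message Passing \cite{CLR}]\label{alg}
If the ball of radius $t$ is not a tree reaching depth $t$, guess uniformly. Otherwise, give each node $u$ at depth $t$ the message $\theta^{-2t}\fl^*(u)Y_u$. Give every other node $\theta$ times the sum of the messages of its children. The root receives
\begin{equation}\label{eq:stat}
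\hat w=\theta^{-t}\sum_{|u|=t}\fl^*(u)Y_u .
\end{equation}
Output a label $\wmp=l$ that minimizes $|\hat w-w_l|$, breaking ties at random.
\end{algorithm}

When $\bar w=0$, this is Algorithm~2 of \cite{CLR} with all messages divided by $\delta$. When $k=2$, it is Algorithm~1 of \cite{CLR}, up to an affine change of the statistic, with the cut-off midway between the two conditional means. For symmetric $K$ that cut-off is zero.

Define
\[
\tau_t=\En_t+\delta^{-2}(\En_t-\En_{t-1}),
\]
with $\tau_t=\infty$ if $\En_t=\infty$. On every tree, $\tau_t\to\En^*$ as $t\to\infty$. In the next theorem, the output is replaced by a fair coin whenever $\exp(-1/(2\tau_t))>1/2$.

\begin{theorem}[SBM with $k=2$]\label{thm:two}
Assume equal degrees. If $\SNR>1$, then for either kind of side information and every $\delta\in(0,1)$,
\[
\limsup_{t\to\infty}\limsup_{n\to\infty}\Err(\wmp)\le\EE\Big[\exp\Big(-\frac1{2\En^*}\Big)\wedge\frac12\Big].
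\]
If $\lambda<\infty$, the bound also holds tree by tree: for every $T$, it holds with $\Err(\wmp\mid T_t)$ on the left and without the expectation on the right.

If $\SNR<1$, then
\[
\lim_{t\to\infty}\liminf_{n\to\infty}\inf_{\sigma_t}\Err(\sigma_t)=\frac12
\]
for noisy labels whenever $\big(1+\frac{4\delta^2}{1-\delta^2}\big)\SNR\le1$. For fixed $M$, the same holds for partial labels whenever $\delta$ is sufficiently small.
\end{theorem}

\subsection{The Cut-off and the Coin}

\begin{remark}\label{rem:cutoff}
For symmetric $K$ the coin is unnecessary, since the error never exceeds $1/2$. Take $w=(1,-1)$. If $\theta>0$, broadcasting and observation preserve stochastic order, so
\[
\EE[\sgn\hat w\mid+]\ge\EE[\sgn\hat w\mid-]=-\EE[\sgn\hat w\mid+].
\]
If $\theta<0$, first flip the labels at odd depths.

For unequal sizes, both the midpoint and the coin are needed. Take $w_\pm=\pm1-(\pi_+-\pi_-)$ and $0<\theta<1$. The uncentered vote is
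\[
\sum_{|u|=t}\fl^*(u)\tilde\ell(u)=\delta(\pi_+-\pi_-)+\delta\theta^t\hat w,
\]
where a blank counts as zero. When $\En^*<\infty$, Lemma~\ref{lem:upper} below shows that the last term tends to zero in probability. The sign of the vote therefore names the larger community, whatever the root label. As for the coin, suppose that the root has one child, whose subtree has very small energy. By the same lemma, Algorithm~\ref{alg} returns the label of that child with high probability. Its error given $\ell(o)=+$ is then close to $K_{+-}$, which can exceed $1/2$.
\end{remark}

\section{General Number of Communities}\label{sec:general}

\subsection{Summary of Results}

Let $S_1,\dots,S_m$ be the sets of labels on which $w$ is constant, and let $\Delta=\max_lw_l-\min_lw_l$. Let $R>0$ be a constant such that distinct values of $w$ differ by at least $R\Delta$. For $k=2$ we take $R=1$.

Let $p$ be the uniform distribution on $[k]$ if $k=2$ or $K$ is symmetric, and let $p=\pi$ otherwise. Put $c=p_{\max}/p_{\min}^2$, so that $c=k$ in the uniform case. Let $\eta$ be any finite constant such that, for all large $n$,
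\begin{equation}\label{eq:eta}
\eta\ge
\begin{cases}
4\delta^2/(1-\delta^2)&\text{for noisy labels and }k=2,\\
ck\delta^2/(1-\delta)&\text{for noisy labels and }k\ge3,\\
c\delta/\min_{i,j}K_{ij}&\text{for partial labels.}
\end{cases}
\end{equation}

\begin{theorem}[SBM with $k$ communities]\label{thm:general}
Assume equal degrees.
\begin{enumerate}
\item[(a)] If $\SNR>1$, then for either kind of side information and every $\delta\in(0,1)$,
\[
\limsup_{t\to\infty}\limsup_{n\to\infty}\max_{i\ne j}\Err_{S_i,S_j}(\wmp)\le\EE\exp\Big(-\frac{R^2}{2\En^*}\Big).
\]
If $\lambda<\infty$, the bound also holds tree by tree, as in Theorem~\ref{thm:two}.
\item[(b)] If $(1+\eta)\,\SNR\le1$, then
\[
\lim_{t\to\infty}\liminf_{n\to\infty}\inf_{\sigma_t}\max_{i\ne j}\Err_{i,j}(\sigma_t)=\frac1k .
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:range}
Write $s=\SNR$, and take equality in \eqref{eq:eta}. Theorem~3 of \cite{CLR} assumes $\log(1+\eta)\le1-s$, which gives $(1+\eta)s\le se^{1-s}\le1$. Theorem~6 of \cite{CLR} assumes that $K$ is symmetric and that a quantity larger than $\eta$ is less than $1-s$. This gives $(1+\eta)s\le(2-s)s\le1$. Part~(b) thus covers both ranges.
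\end{remark}

\subsection{Concentration \& Energy}

\begin{lemma}[Concentration]\label{lem:upper}
Let the labels be broadcast on a fixed tree that reaches depth $t\ge1$, and let $\theta\ne0$. For every root label, every $x>0$ and either sign,
\[
\PP\big(\pm(\hat w-w_{\ell(o)})\ge x\Delta\big)\le\exp(-2x^2/\tau_t).
\]
Consequently, $\Err_{S_i,S_j}(\wmp)\le\exp(-R^2/(2\tau_t))$ on this tree for all $i\ne j$.
\end{lemma}

\subsection{Lower Bound: A Submultiplicative Discrepancy}

For a row vector $a\in\mathbb R^k$, put $\|a\|^2=\sum_ia_i^2/p_i$. Then
\begin{equation}\label{eq:contract}
\|aK\|\le|\theta|\,\|a\|\qquad\text{whenever }\sum_ia_i=0 .
\end{equation}
Indeed, for $k=2$ we have $aK=\theta a$. Otherwise $K$ is reversible with respect to $p$, so $a\mapsto aK$ is self-adjoint for this norm, and the vectors with sum zero form the orthogonal complement of $p$.

A \emph{family} $P=(P_1,\dots,P_k)$ consists of $k$ distributions on one finite set. We write
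\[
aP=\sum_ia_iP_i,\qquad(KP)_i=\sum_lK_{il}P_l,\qquad(P\otimes P')_i=P_i\otimes P'_i .
\]

\begin{definition}[Discrepancy]
Let $x(P)\in[0,\infty]$ be the least number such that
\[
\sum_y\frac{(aP)(y)^2}{P_j(y)}\le x(P)\,\|a\|^2\qquad\text{for all $j$ and all $a$ with }\sum_ia_i=0 .
\]
The \emph{discrepancy} of $P$ is $D(P)=2x(P)/p_{\min}^2$.
\end{definition}

Taking $a=e_i-e_j$ shows that
\begin{equation}\label{eq:chi}
\chi^2(P_i\|P_j)\le2x(P)/p_{\min}\le D(P).
\end{equation}
In particular, the members of a family with finite discrepancy have the same support.

\begin{lemma}[Contraction and Products]\label{lem:lower}
For families with finite discrepancy,
\[
D(KP)\le\theta^2D(P)\qquad\text{and}\qquad1+D(P\otimes P')\le\big(1+D(P)\big)\big(1+D(P')\big).
\]
\end{lemma}

\subsection{Further Discussion}

The next two results show that the added hypotheses cannot be dropped. They are not used in the proofs of the theorems. In both, $M$ is fixed and errors are taken in the limit $n\to\infty$.

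\begin{proposition}[Unequal Degrees]\label{prop:degrees}
Each of the following occurs in a model with $k=2$, symmetric $K$, noisy labels and $d_+\ne d_-$.
\begin{enumerate}
\item[(i)] $\SNR=0$, but at every depth $t\ge1$ and for every $\delta$, some local estimator has error below $0.1$.
\item[(ii)] $\SNR>1$ and $\EE[\exp(-1/(2\En^*))\mid\ell(o)=+]<0.1$, where $\En^*$ is the energy of the branching process in Proposition~\ref{prop:coupling}. Yet, given $\ell(o)=+$, Algorithm~\ref{alg} errs with probability above $0.7$ at every even depth $t\ge2$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Accurate Side Information]\label{prop:delta}
Let $\delta=1-1/8000$, with either kind of side information. There are models with equal degrees and $\SNR=4/5$ in which, at every depth $t\ge1$, some local estimator achieves
\begin{enumerate}
\item[(i)] $\Err\le1/4$, with $k=2$;
\item[(ii)] $\max_{i\ne j}\Err_{i,j}\le0.35/(k-1)<1/(2k)$, with $k=8000$ and symmetric $K$.
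\end{enumerate}
\end{proposition}

\section{Technical Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Put $X_v=w_{\ell(v)}$. By conservation of flow, the first sum below telescopes from level to level, and
\[
\hat w-X_o=\sum_{1\le|v|\le t}\fl^*(v)\,\theta^{-|v|}\big(X_v-\theta X_{\Pa(v)}\big)+\sum_{|u|=t}\fl^*(u)\,\theta^{-t}\,(Y_u-X_u).
\]
Reveal the labels one at a time in breadth-first order, and then the side information at depth $t$. Since $Kw=\theta w$ and $Y_u$ is unbiased, the summands are martingale differences. Given the past, $X_v$ lies in an interval of length $\Delta$, and $Y_u$ lies in one of length $\Delta/\delta$. By \eqref{eq:last}, the squared ranges of the summands add up to at most
\[
\Delta^2\En_t+\Delta^2\delta^{-2}(\En_t-\En_{t-1})=\Delta^2\tau_t .
\]
The tail bound is now \eqref{eq:azuma}. If $\ell(o)\in S_i$ and the output lies in $S_j$, then $\hat w$ deviates from $X_o$ by at least $R\Delta/2$, in a direction determined by $i$ and $j$. Take $x=R/2$.
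\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Fix $j$ and a vector $a$ with sum zero. We have $a(KP)=(aK)P$, and convexity gives $1/(KP)_j\le\sum_lK_{jl}/P_l$. The vector $aK$ also has sum zero, so \eqref{eq:contract} yields the first inequality.

For the second, write $x=x(P)$ and $x'=x(P')$. Summing over the common support, set
\[
B_{il}=\sum_y\frac{(P_i-P_j)(y)\,(P_l-P_j)(y)}{P_j(y)}=\sum_y\frac{P_i(y)P_l(y)}{P_j(y)}-1,
\]
and define $B'$ from $P'$ in the same way. The first expression shows that $aBa^T=\sum_y(aP)(y)^2/P_j(y)$. The second shows that the matrix belonging to $P\otimes P'$ is $B+B'+B\circ B'$, where $\circ$ is the entrywise product.

It remains to bound $B\circ B'$, which we do as in the Schur product theorem. For any $b\in\mathbb R^k$, the vector $\tilde b=b-(\sum_ib_i)e_j$ has sum zero. By Cauchy--Schwarz,
\[
\|\tilde b\|^2\le\|b\|^2+\frac{(\sum_{i\ne j}b_i)^2}{p_j}\le\frac{\|b\|^2}{p_j}.
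\]
Row and column $j$ of $B'$ vanish, so $bB'b^T=\tilde bB'\tilde b^T\le x'\|b\|^2/p_{\min}$. Apply this to $b_i(y)=a_i(P_i-P_j)(y)$, and use $B_{ii}\le2x/p_{\min}$ from \eqref{eq:chi}:
\[
a(B\circ B')a^T=\sum_y\frac{b(y)B'b(y)^T}{P_j(y)}\le\frac{x'}{p_{\min}}\sum_i\frac{a_i^2}{p_i}B_{ii}\le\frac{2xx'}{p_{\min}^2}\|a\|^2 .
\]
Thus $x(P\otimes P')\le x+x'+2xx'/p_{\min}^2$. Multiply by $2/p_{\min}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) By Proposition~\ref{prop:coupling} and Lemma~\ref{lem:upper}, the error is at most
\[
\EE\exp(-R^2/(2\tau_t))+o(1).
\]
If $\lambda<\infty$, the law of $T_t$ converges as $n\to\infty$, and $\tau_t$ is continuous in $\theta$. Now let $t\to\infty$, and use $\tau_t\to\En^*$ and bounded convergence. Each tree $T_t$ has positive limiting probability, so the same argument applies after conditioning on it. If $\lambda=\infty$, Proposition~\ref{prop:energy}(ii) gives $\tau_t\to\sum_{r=1}^t\SNR^{-r}+\delta^{-2}\SNR^{-t}$ in probability. This tends to $\En^*$ as $t\to\infty$.

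(b) Fix the tree. Let $P^v_i$ be the law of the side information at the depth-$t$ nodes of the subtree rooted at $v$, given $\ell(v)=i$. For $|v|<t$ we have $P^v=\bigotimes_{u\in\C(v)}KP^u$, so Lemma~\ref{lem:lower} gives
\begin{equation}\label{eq:product}
1+D(P^v)\le\prod_{u\in\C(v)}\big(1+D(KP^u)\big)\le\prod_{u\in\C(v)}\big(1+\theta^2D(P^u)\big).
\end{equation}
Let $z_t=\EE D(P^o)$, the average being over the Galton--Watson tree. The root has a ${\sf Poisson}(\lambda)$ number of independent subtrees, and hence
\begin{equation}\label{eq:recursion}
z_{t+1}\le e^{\lambda\theta^2z_t}-1 .
\end{equation}

To start the recursion, let $P$ be the family at a single observed node. For noisy labels, $aP=\delta a$ and $P_j(y)\ge(1-\delta)/k$. Therefore $x(P)\le kp_{\max}\delta^2/(1-\delta)$. For $k=2$, taking $a=(1,-1)$ gives the exact value $x(P)=\delta^2/(1-\delta^2)$. In both cases $z_0\le2\eta$. For partial labels we start from $KP$, since
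\[
\sum_y\frac{(aKP)(y)^2}{(KP)_j(y)}=\delta\sum_{l=1}^k\frac{(aK)_l^2}{K_{jl}}\le\frac{\delta p_{\max}\theta^2}{\min_{i,l}K_{il}}\|a\|^2 .
\]
Thus $D(KP)\le2\eta\theta^2$, and \eqref{eq:recursion} holds with $z_0$ replaced by $2\eta$.

By convexity, $e^{\lambda\theta^2z}-1\le\gamma z$ on $[0,2\eta]$, where $\gamma=(e^{2\eta\lambda\theta^2}-1)/(2\eta)$. The limit of $\gamma$ as $n\to\infty$ is less than $1$, because
\[
2\eta\,\SNR\le\frac{2\eta}{1+\eta}<\log(1+2\eta).
\]
So $z_t\le2\eta\gamma^t$ for large $n$.

The law of the tree does not depend on the root label. By \eqref{eq:chi} and Proposition~\ref{prop:coupling}, the laws of the whole observation under any two root labels are within total variation distance $\sqrt{z_t}+o(1)$. Given $\ell(o)=1$, an estimator outputs some label $i$ with probability at least $1/k$. For any $j\ne i$ it follows that
\[
\Err_{i,j}(\sigma_t)\ge1/k-\sqrt{z_t}-o(1).
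\]
A uniform guess attains $1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
With the coin, Lemma~\ref{lem:upper} bounds the error on each tree by $\exp(-1/(2\tau_t))\wedge\frac12$. The limits are taken as in part~(a) above. The lower bound is part~(b), except for partial labels when $K$ has a zero entry.

If an off-diagonal entry vanishes, or both diagonal entries do, then $|\theta|=1$. Hence $\lambda<1$, and the tree dies out. Otherwise we may assume $K_{--}=0<K_{++}<1$. Consider a node at depth $t-1$ with $h$ children. Its family $P$ satisfies
\[
1+\chi^2(P_-\|P_+)=(1+\delta K_{+-}/K_{++})^h,\qquad(KP)_\pm\ge K_{++}P_+ .
\]
Thus $D(KP)\le2\theta^2\chi^2(P_-\|P_+)/K_{++}$, whose mean over $h\sim{\sf Poisson}(\lambda)$ tends to zero with $\delta$. By the first inequality in \eqref{eq:product}, so does $z_2$. Choose $\eta>0$ with $(1+\eta)\SNR\le1$. For small $\delta$ we have $z_2\le2\eta$, and the argument above applies from $t=2$.
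\end{proof}

\begin{remark}\label{rem:model}
Neither lemma uses equal degrees. Suppose that we grow the multi-type tree with a fixed mean matrix $M$, discard its types, and broadcast fresh labels on it. This is the situation analyzed in \cite{CLR}. Lemma~\ref{lem:upper} gives the upper bound tree by tree, as before. For the lower bound with noisy labels, let $z_t\in\mathbb R^k$ list the means of $D(P^o)$ according to the type from which the tree was grown. Averaging \eqref{eq:product} gives $z_{t+1}\le\exp(\theta^2Mz_t)-1$ coordinatewise. This map is monotone, and its derivative at zero has spectral radius $\SNR$. Hence $z_t\to0$ when $\SNR<1$ and $\delta$ is small.
\end{remark}

\section{Additional Proofs}\label{sec:additional}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
This is the usual exploration argument \cite{MNS}. Let $q=\max_{i,j}Q_{ij}$ and $L=n^{1/4}$. The first $t$ generations of the branching process have expected size $n^{o(1)}$, so they contain at most $L$ nodes with probability $1-o(1)$.

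Explore the ball in breadth-first order, stopping if more than $L$ nodes are found. Suppose that $u_j$ nodes with label $j$ have been found. A node labeled $i$ then has ${\sf Binomial}(n_j-u_j,Q_{ij})$ new neighbors labeled $j$, independently over $j$. This law is within $u_jq+n_jq^2$ of ${\sf Poisson}(M_{ij})$. The unexamined pairs of discovered nodes contain an edge with probability at most $L^2q$. The coupling therefore fails with probability $o(1)+O(L^2q+Lnq^2)=o(1)$.

Under equal degrees, every node has ${\sf Poisson}(\lambda)$ children whatever its label. Given their number, their labels are independent draws from the appropriate row of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
(i) We use the limit uniform flow; see \cite{LP}. Let $W_v$ be the limit of $\lambda^{-r}$ times the number of descendants $r$ generations below $v$. It has mean $1$ and variance $1/(\lambda-1)$, and it is almost surely positive when the subtree survives \cite[Chapter~I]{AN}. On survival, $\fl(v)=\lambda^{-|v|}W_v/W_o$ is a unit flow. Hence
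\[
\EE[W_o^2\En^*;\ \text{survival}]\le\EE[W_o^2]\sum_{r\ge1}(\lambda\theta^2)^{-r}=\frac{\lambda}{(\lambda-1)(\lambda\theta^2-1)} .
\]
Both claims follow, since $W_o\to1$ in probability as $\lambda\to\infty$.

(ii) The summands in \eqref{eq:parallel} are independent, identically distributed and lie in $[0,1]$. By induction and the law of large numbers, $\En_t$ converges in probability to the constant $g_t$ given by $g_0=0$ and $g_t=(1+g_{t-1})/\SNR$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degrees}]
Let $d$ be a large integer, and take
\[
K=\frac12\begin{pmatrix}1+\theta&1-\theta\\1-\theta&1+\theta\end{pmatrix},\qquad d_+=d,\qquad d_-=1/d,\qquad n_-=d^2n_+ .
\]
Then $Q_{ij}=d_iK_{ij}/n_j$ is symmetric. By Proposition~\ref{prop:coupling} we may work on the branching process. A root labeled $+$ starts a ${\sf Poisson}(dK_{++})$ Galton--Watson subtree of nodes labeled $+$, which survives with probability tending to one as $d\to\infty$.

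(i) Take $\theta=0$, and output $+$ exactly when some node has depth $t$. A root labeled $-$ has a child with probability at most $1/d$. Both errors therefore tend to zero as $d\to\infty$, uniformly in $t$.

(ii) Take $\theta=-4/5$ and $\delta=9/10$, and condition on $\ell(o)=+$. We have $\lambda\ge d/10$. Proposition~\ref{prop:energy}(i), applied to the subtree above, shows that $\En^*\to0$ in probability as $d\to\infty$.

Put $\fl^*=0$ if depth $t$ is not reached. For even $t$, the algorithm errs when
\[
A=\sum_{|u|=t}\fl^*(u)\tilde\ell(u)\in[-1,1]
\]
is negative. Let $F_\pm$ be the expected total flow through the nodes at depth $t-1$ with label $\pm$. Then $F_++F_-\to1$ as $d\to\infty$, uniformly in $t$. The labels at depth $t$ are drawn from $K$ independently of $T_t$, given the earlier labels. Hence $\EE A=\delta\theta(F_+-F_-)$.

Fix a node $v$ at depth $t-1$. Condition on everything outside its subtree, leaving its label and its number $h$ of children random. By \eqref{eq:parallel}, $\fl^*(v)=f(h)$ for a nondecreasing function $f$ with $f(0)=0$. A Poisson variable conditioned to be positive increases stochastically with its parameter, so
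\[
\EE[f(h)\mid\ell(v)=-]\le\frac{1-e^{-1/d}}{1-e^{-d}}\,\EE[f(h)\mid\ell(v)=+].
\]
The conditional odds of $\ell(v)=-$ are at most $9$. Summing over $v$ gives $F_-=O(1/d)$, uniformly in $t$. Therefore $\PP(A<0)\ge-\EE A\to0.72$ as $d\to\infty$, uniformly over even $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:delta}]
Let $\lambda=20$, $\theta=1/5$ and $\beta=1/8000$. Take $n_i=\pi_in$ and $K_{ij}=\theta\mathbf 1\{i=j\}+(1-\theta)\pi_j$, with $Q_{ij}=\lambda K_{ij}/n_j$. In (i) let $\pi=(\beta,1-\beta)$, and in (ii) let $\pi$ be uniform.

Fix a label $l$ with $\pi_l=\beta$. Mark a node at depth $t$ if its side information is $l$. Mark any other node if at least two of its children are marked. For a node $r$ levels above depth $t$, let $a_r$ be the probability of a mark given label $l$, and let $b_r$ be that probability given any other label. Then $a_0\ge3/4$ and $b_0\le\beta$.

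Suppose that $a_r\ge3/4$ and $b_r\le\beta$. The number of marked children is Poisson. Its mean is at least $\lambda\theta a_r\ge3$ given label $l$, and at most $\lambda(\beta+b_r)\le40\beta$ otherwise. So
\[
a_{r+1}\ge1-4e^{-3}>3/4,\qquad b_{r+1}\le(40\beta)^2/2=\beta/10 .
\]
For (i), output $l$ exactly when the root is marked. For (ii), run the marking for every label. Output the label for which the root is marked if there is exactly one, and guess uniformly otherwise. This is correct with probability at least $3/4-k\beta/10=0.65$. By symmetry, all wrong labels are equally likely.
\end{proof}

\end{document}
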